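# Quantitative spectral stability for every branch and to every order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bisterzo and Siclari gave a first-order formula for the variation of a simple eigenvalue on varying Hilbert spaces, and it was recently extended to multiple eigenvalues. We prove a formula with a relative error for every branch of a multiple eigenvalue, without sign, nondegeneracy or compactness assumptions. Under global stability assumptions we also identify the second-order term and give an expansion to all orders. We apply the results to small Neumann holes, and to Dirichlet holes of arbitrary compact shape for $(-\Delta)^s$ with $0<s<N/2$. Finally, we show that in a planar domain one small hole at a generic point splits a Dirichlet or Neumann eigenvalue of any multiplicity into simple eigenvalues.

## 1. Introduction

### 1.1 Setting

All Hilbert spaces are real. For $\varepsilon\in[0,1]$, let $\mathcal E_\varepsilon$ be a closed symmetric form with a positive lower bound in a Hilbert space $\mathcal H_\varepsilon$. Its domain $Z_\varepsilon$ need not be dense. Let $A_\varepsilon$ be the associated self-adjoint operator in $\overline{Z_\varepsilon}$, and define $R_\varepsilon f\in Z_\varepsilon$ by
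$$\mathcal E_\varepsilon(R_\varepsilon f,w)=(f,w)\qquad(f\in\mathcal H_\varepsilon,\ w\in Z_\varepsilon).$$

Let $\lambda$ be an eigenvalue of $A_0$ whose eigenspace $E$ has dimension $m<\infty$. Let $J=J_\varepsilon:E\to\mathcal H_\varepsilon$ be linear. The *corrector* and the symmetric *first-order form* are
$$V=J-\lambda R_\varepsilon J,\qquad r(u,v)=\lambda(Vu,Jv).$$
We assume:

* **(H1)** For every $u\in E$, $\|Ju\|\to\|u\|$ and $\|Vu\|\to0$ as $\varepsilon\to0$.
* **(H2)** There is an open interval $I\ni\lambda$ such that the spectral subspace of $A_\varepsilon$ for $I$ has dimension at most $m$ for small $\varepsilon$.

In Sections 1 and 2, $E$ carries the scalar product $(Ju,Jv)$. We identify symmetric forms $a$ on $E$ with operators and write $\mu_1(a)\le\dots\le\mu_m(a)$ for their eigenvalues. Put $\delta=\|V\|$, so $\delta\to0$. Constants $C$ do not depend on $\varepsilon$.

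This contains the setting of [BS], where $J$ is restriction. Their minimizer $V_\varepsilon$ is our $V\phi_0$, because $\phi_0-V_\varepsilon=\lambda R_\varepsilon J\phi_0$. Their (A4) and (A7) give (H1), and their (A1) and (A2) give (H2).

### 1.2 Previous results

For $m=1$ and a normalized eigenfunction $\phi$, [BS, Theorem 3.1] states that
$$\lambda_\varepsilon-\lambda=\frac{r(\phi,\phi)+O(\delta^2)}{\|J\phi\|^2+O(\delta)}.\tag{1}$$
Bisterzo, Ognibene, Roychowdhury and Siclari [BORS] extended the first-order expansion to abstract Hilbert spaces and arbitrary $m$. There the shifts are the eigenvalues of a bilinear form on $E$, plus remainder terms. See also [KT].

Such a formula determines only the branches that are larger than its remainder, whereas singular perturbations produce branches of very different sizes. For small holes, the best results we know are the following.

* **Neumann holes.** The shifts are $\gamma_j\varepsilon^N+o(\varepsilon^N)$ [FLO2], and at most $N+1$ of the $\gamma_j$ are nonzero. Generically the multiplicity decreases. Higher vanishing orders are treated for simple eigenvalues in [FLO1].
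* **Fractional Laplacian.** For a hole shrinking to a point, [FRS] finds the largest branch and shows that it is generically simple. The other branches are shown to be $o(\text{capacity})$. For simple eigenvalues and holes $\varepsilon K$, [AFN] gives a rate that is sharp when $|K|>0$. Simple polyharmonic eigenvalues are treated in [FR].
* **Dirichlet Laplacian.** The largest branch generically detaches [F]; see also [AGL]. The 2026 corrigendum to [ALM] finds the leading term of every branch for regular planar holes. For higher dimensions see [ALM2].

Estimates for individual branches are also known for Galerkin approximations [BO, KO].

### 1.3 Main results

Let $P$ be the orthogonal projection onto $JE$ and let $Q=1-P$. For $|z|\le2\delta$ put
$$T(z)=(1-z)Q-\lambda R_\varepsilon,\qquad M(z)=r-\lambda V^*T(z)^{-1}V.$$

**Theorem 1 (every branch).** *Assume (H1) and (H2). For small $\varepsilon$, the operator $T(z)$ is invertible with $\|T(z)^{-1}\|\le C$, so that*
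$$|M(z)(u,v)-r(u,v)|\le C\|Vu\|\,\|Vv\|.\tag{2}$$
*The spectrum of $A_\varepsilon$ in $I$ consists of exactly $m$ eigenvalues $\lambda+t_1\le\dots\le\lambda+t_m$, and the following hold.*

*(a) For every $j$,*
$$t_j=\theta_j\,\mu_j(M(0))\qquad\text{with}\quad 1-C\delta^2\le\theta_j\le1.$$

*(b) Put $\beta_j=t_j/(\lambda+t_j)$. The eigenvectors for $\lambda+t_j$ are the vectors $\varphi=Ju-T(\beta_j)^{-1}Vu$ with $u\neq0$ and $M(\beta_j)u=t_ju$. They satisfy $\mathcal E_\varepsilon(\varphi-Ju+Vu)\le C\|Vu\|^2$.*

*(c) Suppose that $r$ is semidefinite and $\|Vu\|^2\le\eta\,|r(u,u)|$ on $E$, where $\eta=\eta_\varepsilon\to0$. Then $t_j=(1+O(\eta))\mu_j(r)$ for every $j$.*

Part (a) gives the sign and the leading term of each branch, however small the branch is.

The next theorem expands $M$ using only the limit eigenpairs and solutions of the coercive problem defining $R_\varepsilon$. It needs the stability assumptions for all limit eigenfunctions:

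* **(H3)** Each $A_\varepsilon$ has compact resolvent, and its ordered eigenvalues $\lambda_{\varepsilon,i}$ converge to those of $A_0$, denoted $\lambda_i$. The maps $J_\varepsilon$ are defined and uniformly bounded on $\mathcal H_0$, and (H1) holds for every eigenvalue of $A_0$.

Let $(\phi_i)$ be orthonormal eigenvectors for $(\lambda_i)$. Define
$$Gf=f+\sum_i c_i\,(f,J\phi_i)J\phi_i,\qquad c_i=\begin{cases}\lambda/(\lambda_i-\lambda),&\lambda_i\ne\lambda,\\-2,&\lambda_i=\lambda,\end{cases}$$
$$M_k(z)=r-\lambda\sum_{i=0}^{k-1}V^*(1-GT(z))^iGV,\qquad \rho=\delta+\sup_{|z|\le2\delta}\|1-GT(z)\|.$$

**Theorem 2 (every order).** *Assume (H3). Then $\rho\to0$. Define*
$$\tau_{j,0}=\mu_j(r),\qquad \tau_{j,k}=\mu_j\Big(M_k\Big(\frac{\tau_{j,k-1}}{\lambda+\tau_{j,k-1}}\Big)\Big).$$
*For small $\varepsilon$ and all $k\ge0$, with $C$ independent of $k$,*
$$|t_j-\tau_{j,k}|\le C\rho^k\delta^2 .$$
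*Under the hypothesis of Theorem 1(c), also $|t_j-\tau_{j,k}|\le C\eta\rho^k|t_j|$.*

The case $k=1$ identifies the second-order term left undetermined in (1), for any multiplicity:
$$t_j=\mu_j(M_1)+o(\delta^2),\qquad M_1(u,u)=r(u,u)-\lambda\|Vu\|^2-\lambda\sum_ic_i(Vu,J\phi_i)^2.\tag{3}$$
This term can reverse the sign of the shift. Take $\mathcal H_\varepsilon=\mathbb R^2$, $J=1$, $\lambda=1$ and $R_\varepsilon=\begin{pmatrix}1-\varepsilon^2&\varepsilon\\ \varepsilon&1/2\end{pmatrix}$. Then $r=\varepsilon^2$, but $t_1\sim-\varepsilon^2$, as (3) predicts.

We give three applications.

* **Theorem 5** determines all branches for a Neumann hole, under a condition that holds at generic points of any smooth domain.
* **Theorem 6** determines all branches for $(-\Delta)^s$, $0<s<N/2$, and holes $\varepsilon K$ with $K$ an arbitrary compact set.
* **Theorem 7** proves generic splitting into simple eigenvalues in the plane, for both Dirichlet and Neumann conditions.

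To our knowledge these three results are new, as are Theorems 1(a) and 2 in this generality. The method of Section 2 is a form of the classical Feshbach–Schur reduction; see [DSS]. When $\mathcal E_\varepsilon$ is a restriction of $\mathcal E_0$, Theorem 1(c) is essentially known [BO, KO, ALM]. The corrigendum to [ALM] combines an estimate like (2) with a triangular factorization, and Corollary 3 below is an abstract, indefinite version of that argument.

## 2. Proofs of Theorems 1 and 2

### Proof of Theorem 1

With our scalar product on $E$ we have $J^*J=1$ and $JJ^*=P$. Put $B=1-\lambda R_\varepsilon$, so that $V=BJ$. Put $g(z)=\lambda z/(1-z)$.

*Step 1: the cluster.* We have $B=1-\lambda A_\varepsilon^{-1}$ on $\overline{Z_\varepsilon}$ and $B=1$ on $Z_\varepsilon^\perp$. By (H2) there is a fixed $\gamma\in(0,1)$ such that the spectral projection $\Pi$ of $B$ for $(-\gamma,\gamma)$ has rank at most $m$.

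On $JE$ we have $\|Bx\|\le\delta\|x\|$. So no nonzero vector of $JE$ is orthogonal to the spectral subspace of $B$ for $[-\delta,\delta]$, and that subspace has dimension at least $m$. Once $\delta<\gamma$, the spectrum of $B$ in $(-\gamma,\gamma)$ therefore consists of exactly $m$ eigenvalues $\beta_1\le\dots\le\beta_m$. They satisfy $|\beta_j|\le\delta$, and $t_j=g(\beta_j)$.

Next, $\|(1-\Pi)Ju\|\le\gamma^{-1}\|Vu\|$. Since $P$ and $\Pi$ have the same rank, their Hilbert–Schmidt distance satisfies
$$\|P-\Pi\|_{HS}^2=2\|(1-\Pi)P\|_{HS}^2\le 2m\delta^2/\gamma^2.\tag{4}$$
Hence $T(z)=B-P-zQ=B-\Pi+O(\delta)$. The spectrum of $B-\Pi$ is at distance at least $\min(\gamma,1-\delta)$ from $0$. Thus $\|T(z)^{-1}\|\le C$, and (2) follows.

*Step 2: reduction to $E$.* Write $T=T(z)$. From $TJ=V-J$ we get $T^{-1}V=J+T^{-1}J$. Using this twice,
$$V^*T^{-1}V=V^*J+1+J^*T^{-1}J,\qquad\text{so}\qquad M(z)=-\lambda(1+J^*T^{-1}J).$$
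Also $B-z=T+(1-z)JJ^*$.

Suppose $(B-z)\varphi=0$, and put $u=(1-z)J^*\varphi$. Then
$$\varphi=-T^{-1}Ju=Ju-T^{-1}Vu.\tag{5}$$
Applying $J^*$ gives $u/(1-z)=u+M(z)u/\lambda$, that is, $M(z)u=g(z)u$. Conversely, if $M(z)u=g(z)u$ and $\varphi$ is defined by (5), then $J^*\varphi=u/(1-z)$ and $(B-z)\varphi=0$. So (5) is an isomorphism from $\ker(M(z)-g(z))$ onto $\ker(B-z)$.

*Step 3: matching the indices.* We have $M'(z)=-\lambda V^*T^{-1}QT^{-1}V$, and hence
$$-C\delta^2\le M'(z)\le0.\tag{6}$$
Each function $f_j(z)=\mu_j(M(z))-g(z)$ is therefore strictly decreasing, and has at most one zero in $[-\delta,\delta]$. By Steps 1 and 2, there are exactly $m$ pairs $(j,z)$ with $|z|\le\delta$ and $f_j(z)=0$. So each $f_j$ has exactly one zero. Since $f_1\le\dots\le f_m$, that zero is $\beta_j$. We obtain the exact identity
$$t_j=\mu_j(M(\beta_j)).\tag{7}$$
By (6) and the min–max principle, $\mu_j(M(0))=t_j+\kappa_j\beta_j$ with $0\le\kappa_j\le C\delta^2$. Since $\beta_j=t_j/(\lambda+t_j)$, this proves (a).

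*Step 4: parts (b) and (c).* The eigenvectors are described by Step 2. Let
$$y=\varphi-Ju+Vu=(1-T^{-1})Vu .$$
We have $\varphi=(\lambda+t_j)R_\varepsilon\varphi$ and $\lambda Ju=(\lambda+t_j)P\varphi$. Therefore $y=(\lambda+t_j)R_\varepsilon Q\varphi$. Since $Q\varphi=-QT^{-1}Vu$,
$$\mathcal E_\varepsilon(y)=(\lambda+t_j)(Q\varphi,y)\le C\|Vu\|^2 .$$

Under the hypothesis of (c), estimate (2) places $M(z)$ between $(1-C\eta)r$ and $(1+C\eta)r$. The min–max principle and (7) give (c). ∎

For $m=1$, formulas (2) and (7) recover (1).

### Proof of Theorem 2

*Step 1: $\rho\to0$.* The operators $G$ are uniformly bounded. So are the $T(z)$, because $\lambda_{\varepsilon,1}\to\lambda_1>0$. Since $T(z)=B-\Pi+O(\delta)$, it suffices to prove $\|(B-\Pi)^{-1}-G\|\to0$.

In an orthonormal eigenbasis $(\phi_{\varepsilon,i})$ of $A_\varepsilon$,
$$(B-\Pi)^{-1}=1+\sum_ic_{\varepsilon,i}\,(\cdot,\phi_{\varepsilon,i})\phi_{\varepsilon,i}.$$
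Here $c_{\varepsilon,i}=\lambda/(\lambda_{\varepsilon,i}-\lambda)$ if $\lambda_i\ne\lambda$, and $c_{\varepsilon,i}=-1-\lambda_{\varepsilon,i}/\lambda$ otherwise. In both cases $c_{\varepsilon,i}\to c_i$.

By (H3), hypotheses (H1) and (H2) hold at every eigenvalue $\lambda'$ of $A_0$. Applying (4) and (H1) there gives
$$\Big\|\sum_{\lambda_i=\lambda'}\big[(\cdot,\phi_{\varepsilon,i})\phi_{\varepsilon,i}-(\cdot,J\phi_i)J\phi_i\big]\Big\|\to0 .$$
So any fixed number of complete clusters contributes $o(1)$ to $(B-\Pi)^{-1}-G$. For large $n$, the tails $i\ge n$ of the two sums have norms at most $c_{\varepsilon,n}$ and $Cc_n$. Let $\varepsilon\to0$ and then $n\to\infty$.

*Step 2: truncation.* Each operator $(1-GT)^iG$ is symmetric, and
$$T^{-1}-\sum_{i<k}(1-GT)^iG=(1-GT)^kT^{-1}.$$
Hence $|(M(z)-M_k(z))(u,u)|\le C\rho^k\|Vu\|^2$. By min–max,
$$|\mu_j(M(z))-\mu_j(M_k(z))|\le C_2\rho^k\Delta\qquad(|z|\le2\delta)\tag{8}$$
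with $\Delta=\delta^2$.

Under the hypothesis of Theorem 1(c), the form $M(z)$ is semidefinite, $\|Vu\|^2\le2\eta|M(z)(u,u)|$, and $|\mu_j(M(z))|\le2|t_j|$. In that case (8) also holds with $\Delta=\eta|t_j|$.

*Step 3: iteration.* Take $\varepsilon$ so small that $\rho\le1/2$. Then $\|M_k(z)\|\le\lambda\delta+C\delta^2$ for all $k$, so the arguments in the recursion stay in $[-2\delta,2\delta]$.

Put $e_k=|t_j-\tau_{j,k}|$. By (6), (7) and (8),
$$e_0\le C_2\Delta,\qquad e_k\le C_1\delta^2e_{k-1}+C_2\rho^k\Delta .$$
For small $\varepsilon$ we have $2C_1\delta^2\le\delta\le\rho$. Induction gives $e_k\le2C_2\rho^k\Delta$. ∎

## 3. Reading off the branches

From now on, $E$ carries the scalar product of $\mathcal H_0$.

**Corollary 3.** *Assume (H1) and (H2). Let $E=\bigoplus_kE^k$ be a finite orthogonal decomposition. Let $D$ act on $E^k$ as multiplication by $\sigma_k(\varepsilon)>0$, where $\sigma_{k+1}/\sigma_k\to0$. Suppose that for every $u\in E$,*
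$$\|VD^{-1}u\|\to0,\qquad r(D^{-1}u,D^{-1}u)\to a(u,u),$$
*and that $a$ is nondegenerate on $\bigoplus_{l\le k}E^l$ for every $k$. Define the Schur complement $a_k$ on $E^k$ by letting $a_k(u,u)$ be the critical value of $v\mapsto a(u+v,u+v)$ on $\bigoplus_{l<k}E^l$.*

*Then the $m$ shifts are the numbers $(\alpha+o(1))\sigma_k^2$, where $\alpha$ runs over the eigenvalues of each $a_k$. All these $\alpha$ are nonzero.*

*Proof.* Use an orthonormal basis adapted to the decomposition, and let $\mathsf M$ be the matrix of the form $M(0)$. By (2), $D^{-1}\mathsf MD^{-1}\to a$. Block Gaussian elimination gives
$$D^{-1}\mathsf MD^{-1}=LSL^{\mathsf T}.$$
Here $L$ is bounded and block lower triangular with identity diagonal blocks, and $S$ is block diagonal and tends to the invertible matrix $\bigoplus a_k$. Thus
$$\mathsf M=X(DSD)X^{\mathsf T},\qquad X=DLD^{-1}\to1.$$
Passing to the scalar product $(Ju,Jv)$ is a further congruence by a matrix tending to $1$.

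By Ostrowski's theorem [HJ, Theorem 4.5.9], a congruence by $X$ multiplies each ordered eigenvalue by a number between the extreme eigenvalues of $XX^{\mathsf T}$. So the $\mu_j(M(0))$ are $1+o(1)$ times the eigenvalues of $DSD$. Apply Theorem 1(a). ∎

Suppose now that $E$ consists of real-analytic functions on a connected open set $\Omega$. We use the following notation.

* $F_k(x)$ is the subspace of functions vanishing at $x$ to order at least $k$.
* $[u]_k$ is the homogeneous Taylor term of degree $k$ of $u$ at $x$.
* $\Omega'$ is the set of points where $\dim F_k(x)$ is minimal for every $k$.

A property holds for *generic* $x$ if it holds outside the zero set of a nonzero real-analytic function on $\Omega$. The exceptional set is then nowhere dense and of measure zero.

**Lemma 4.** *A generic point belongs to $\Omega'$. Let $\Phi(x)$ be a polynomial in the derivatives at $x$ of a basis of $E$ and in the entries of the orthogonal projections onto the $F_k(x)$. If $\Phi$ is nonzero at one point of $\Omega'$, then it is nonzero for generic $x$.*

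*Proof.* At any fixed point $F_k=0$ for large $k$, so only finitely many $k$ matter. The space $F_k(x)$ is the kernel of the form $S(x):u\mapsto\sum_{|\nu|<k}(\partial^\nu u(x))^2$. Let $n$ be the maximal rank of $S(x)$, and let $e_i(x)$ be the elementary symmetric functions of its eigenvalues. These are analytic in $\Omega$.

The rank equals $n$ exactly where $e_n\ne0$. There the projection onto $F_k(x)$ is $e_n^{-1}\sum_{i=0}^ne_{n-i}(-S)^i$. So on $\Omega'$ the function $\Phi$ is a quotient of two functions analytic in $\Omega$, with nonvanishing denominator. The lemma follows. ∎

## 4. Neumann holes

Let $N\ge2$ and let $\Omega\subset\mathbb R^N$ be a bounded connected Lipschitz domain. Let $\omega$ be a nonempty bounded Lipschitz open set with $\mathbb R^N\setminus\overline\omega$ connected. For $x\in\Omega$ put $\Omega_\varepsilon=\Omega\setminus(x+\varepsilon\overline\omega)$.

We use two known facts [RT]; see also [FLO1]. The Neumann eigenvalues of $\Omega_\varepsilon$ converge to those of $\Omega$. There are uniformly bounded extension operators $H^1(\Omega_\varepsilon)\to H^1(\mathbb R^N)$.

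Let $\Lambda>0$ be a Neumann eigenvalue of $\Omega$ with eigenspace $E$. Set
$$E^1=E\ominus F_2(x),\qquad E^k=F_k(x)\ominus F_{k+1}(x)\quad(k\ge2).$$
For $u=\sum u^k$ put $p_u=\sum_{k\ge1}[u^k]_k$. This polynomial is harmonic, because the leading Taylor term of an eigenfunction is harmonic. The map $u\mapsto(u(x),p_u)$ is injective. Define
$$\mathcal N(p)=\int_\omega|\nabla p|^2+\sup_{\phi\in C_c^\infty(\mathbb R^N)}\Big(-2\int_\omega\nabla p\cdot\nabla\phi-\int_{\mathbb R^N\setminus\omega}|\nabla\phi|^2\Big),$$
$$a(u,u)=\Lambda|\omega|\,u(x)^2-\mathcal N(p_u).\tag{9}$$

**Theorem 5.** *Suppose that $a$ is nondegenerate on $E^1\oplus\dots\oplus E^k$ for every $k$. Then the $m$ shifts of $\Lambda$ are*
$$(\alpha+o(1))\,\varepsilon^{N+2k-2},$$
*where $\alpha\ne0$ runs over the eigenvalues of the Schur complements $a_k$. The hypothesis holds in each of these cases:*

1. *all functions in $E$ vanish at $x$;*
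2. *$a(u,u)>0$ for some $u\in E^1$;*
3. *$\partial\Omega$ is smooth and $x$ is generic.*

*Proof.* Take $x=0$. Let $\mathcal E_\varepsilon$ be the scalar product of $H^1(\Omega_\varepsilon)$, let $\lambda=\Lambda+1$, and let $J$ be restriction to $\Omega_\varepsilon$. Put $\sigma_k=\varepsilon^{N/2+k-1}$.

Fix $u\in E$, and write $v=D^{-1}u$ and $p=p_u$. Uniformly for $y\in\omega$,
$$\varepsilon^{N/2}v(\varepsilon y)\to u(0),\qquad\varepsilon^{N/2}(\nabla v)(\varepsilon y)\to\nabla p(y).\tag{10}$$
For $w\in H^1(\Omega_\varepsilon)$ and any $H^1$ extension $\tilde w$, the eigenvalue equation in $\Omega$ gives
$$\mathcal E_\varepsilon(Vv,w)=\int_{\Omega_\varepsilon}(\nabla v\cdot\nabla w-\Lambda vw)=-\int_{\varepsilon\omega}(\nabla v\cdot\nabla\tilde w-\Lambda v\tilde w).\tag{11}$$
We have $r(v,v)=\mathcal E_\varepsilon(Vv,v-Vv)$. So (10) and (11) with $w=v$ give
$$r(v,v)=\Lambda|\omega|u(0)^2-\int_\omega|\nabla p|^2-\mathcal E_\varepsilon(Vv)+o(1).\tag{12}$$

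Since $p$ is harmonic, the functional $\ell(\phi)=-\int_\omega\nabla p\cdot\nabla\phi$ depends only on the trace of $\phi$ on $\partial\omega$. It also vanishes on constants. The trace and Poincaré inequalities give $|\ell(\phi)|\le C\|\nabla\phi\|_{L^2(\mathbb R^N\setminus\omega)}$. By the Riesz theorem there is a field $\Xi$, in the $L^2(\mathbb R^N\setminus\omega)$ closure of $\nabla C_c^\infty(\mathbb R^N)$, such that
$$\ell(\phi)=\int_{\mathbb R^N\setminus\omega}\Xi\cdot\nabla\phi\qquad(\phi\in H^1(\mathbb R^N)).$$
The supremum in $\mathcal N(p)$ equals $\|\Xi\|^2$. In particular, $\mathcal N$ is a positive definite quadratic form on harmonic polynomials without constant term.

Write $\phi^\varepsilon=\varepsilon^{1-N/2}\phi(\cdot/\varepsilon)$. This scaling preserves Dirichlet integrals. Let $\|w\|_{H^1(\Omega_\varepsilon)}=1$, and write its uniformly bounded extension as $\tilde w=\phi^\varepsilon$. The Sobolev and Hölder inequalities give $\|\tilde w\|_{L^2(\varepsilon\omega)}=o(1)$, uniformly in $w$. By (10) and (11),
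$$\mathcal E_\varepsilon(Vv,w)=\ell(\phi)+o(1).$$
For fixed $\psi\in C_c^\infty(\mathbb R^N)$ we have $\|\psi^\varepsilon\|_{L^2}=O(\varepsilon)$, so
$$\mathcal E_\varepsilon(\psi^\varepsilon,w)=\int_{\mathbb R^N\setminus\omega}\nabla\psi\cdot\nabla\phi+O(\varepsilon).$$
Subtracting and taking the supremum over $w$ gives
$$\limsup_{\varepsilon\to0}\|Vv-\psi^\varepsilon\|_{H^1(\Omega_\varepsilon)}\le C\|\Xi-\nabla\psi\|_{L^2(\mathbb R^N\setminus\omega)}.$$
The right side can be made arbitrarily small. Therefore $\|Vv\|_{L^2}\to0$ and $\mathcal E_\varepsilon(Vv)\to\|\Xi\|^2$. Together with (12), this verifies (H1) and the limits required in Corollary 3. The asymptotics follow.

It remains to check the three cases. In case 1, $a$ is negative definite.

In case 2, $a$ is the restriction of a nondegenerate form with exactly one positive direction. The $a$-orthogonal complement of a positive vector is then negative definite. So every subspace containing that vector is nondegenerate.

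In case 3, let $(u_i)$ be a basis of $E$, and let $x_0$ maximize $\sum u_i^2$ on $\overline\Omega$. The gradient of this sum vanishes at $x_0$; if $x_0\in\partial\Omega$, this uses the Neumann condition. Hence $u=\sum u_i(x_0)u_i$ satisfies $u(x_0)>0$ and $\nabla u(x_0)=0$. The component $u^1$ has the same value and gradient at $x$ as $u$, so case 2 holds for all $x\in\Omega$ near $x_0$. Apply Lemma 4 to the determinants of $a$ on the spaces $E^1\oplus\dots\oplus E^k$. ∎

## 5. Dirichlet holes of arbitrary shape

Let $0<s<N/2$ and $\mathcal E(u)=\int|\xi|^{2s}|\hat u|^2$. Let $\dot H^s$ be the completion of $C_c^\infty(\mathbb R^N)$ for this form, and let $Z(U)$ be the closure of $C_c^\infty(U)$ in it. Distances are taken in $\dot H^s$. Multiplication by a test function is bounded on $\dot H^s$.

Let $\Omega\ni0$ be bounded and open, and let $K$ be any compact set. Write $\lambda_n(U)$ for the eigenvalues of $\mathcal E$ on $Z(U)$. Fix $\chi\in C_c^\infty(\mathbb R^N)$ equal to $1$ near $K$, and put
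$$\operatorname{Cap}(K,f)=\operatorname{dist}^2\big(\chi f,Z(\mathbb R^N\setminus K)\big).$$

**Theorem 6.** *For each $n$, either $\lambda_n(\Omega\setminus\varepsilon K)=\lambda_n(\Omega)$ for all small $\varepsilon$, or there are $c>0$ and an integer $k\ge0$ such that*
$$\lambda_n(\Omega\setminus\varepsilon K)-\lambda_n(\Omega)=(c+o(1))\,\varepsilon^{N-2s+2k}.$$
*More precisely, on an eigenspace $E$ put $\Gamma_\varepsilon(u,u)=\operatorname{Cap}(K,u(\varepsilon\,\cdot))$. Then $t_j=(1+o(1))\varepsilon^{N-2s}\mu_j(\Gamma_\varepsilon)$ for every $j$.*

*If $|K|>0$ and $\Omega$ is connected, the first alternative does not occur. The coefficients for the exponent $k$ are then the eigenvalues of the Schur complement $a_k$ of $a(u,u)=\operatorname{Cap}(K,\sum_{l\ge0}[u^l]_l)$, where $E^l=F_l(0)\ominus F_{l+1}(0)$.*

*Proof. Step 1: Theorem 1(c) applies.* Take $\mathcal H_\varepsilon=L^2(\Omega)$, $J=1$, $Z_0=Z(\Omega)$ and $Z_\varepsilon=Z(\Omega\setminus\varepsilon K)$. Let $\iota:Z_0\to L^2(\Omega)$ be the compact embedding, and let $W_\varepsilon$ be the orthogonal projection of $Z_0$ onto $Z_\varepsilon^\perp$.

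Since $C_c^\infty(\Omega\setminus\{0\})$ is dense in $Z_0$, we have $W_\varepsilon\to0$ strongly. Hence $S=R_0-R_\varepsilon=\iota W_\varepsilon\iota^*$ is nonnegative, and $\eta=\|S\|\to0$. This gives (H1) and (H2). For $u\in E$ we have $Vu=\lambda Su=W_\varepsilon u$, so
$$r(u,u)=\lambda^2(Su,u)=\operatorname{dist}^2(u,Z_\varepsilon),\qquad\|Vu\|^2\le\eta\,r(u,u).\tag{13}$$

*Step 2: eigenfunctions are analytic in $\Omega$.* For $u\in E$, the distribution $f=(-\Delta)^su-\lambda u\in H^{-s}(\mathbb R^N)$ vanishes in $\Omega$. For an integer $k\ge0$ and $l=\lfloor k/s\rfloor$, iteration gives
$$(-\Delta)^ku=\lambda^l(-\Delta)^{k-ls}u+\sum_{i=1}^l\lambda^{i-1}(-\Delta)^{k-is}f.$$
The first term has $H^{-s}$ norm at most $C^{k+1}$.

For $b\ge0$, the kernel of $(-\Delta)^b$ away from the diagonal is
$$-\pi^{-1-N/2}4^b\,\Gamma(b+N/2)\,\Gamma(b+1)\sin(\pi b)\,|x-y|^{-N-2b}.$$
Let $O$ be a ball with closure in $\Omega$. It has positive distance from the support of $f$. The kernel formula therefore gives $\|(-\Delta)^bf\|_{L^\infty(O)}\le C^{k+1}(2k)!$ for $0\le b\le k$. Consequently
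$$|\langle(-\Delta)^ku,\phi\rangle|\le C^{k+1}(2k)!\,\|\phi\|_{H^s}\qquad(\phi\in C_c^\infty(O)).$$
So the series $\sum_k t^{2k}(-\Delta)^ku/(2k)!$ converges for small $|t|$. It defines a harmonic distribution in $(x,t)$, hence an analytic function, and its value at $t=0$ is $u$.

*Step 3: removing the outer boundary.* Put $Y=Z(\mathbb R^N\setminus\varepsilon K)$, and let $w$ be the projection of $u\in E$ onto $Y^\perp$. By scaling, $\mathcal E(w)=\varepsilon^{N-2s}\Gamma_\varepsilon(u,u)$.

Fix $\zeta\in C_c^\infty(\Omega)$ equal to $1$ near $0$. Then $(1-\zeta)w\in Y$, and $u-\zeta w=(1-\zeta)u+\zeta(u-w)\in Z_\varepsilon$. By (13),
$$\mathcal E(w)\le r(u,u)\le\mathcal E(\zeta w)=\mathcal E(w)+\mathcal E((1-\zeta)w).$$
The distribution $(-\Delta)^sw$ is supported in $\varepsilon K$, and $w$ is its Riesz potential. So for $x$ in the support of $1-\zeta$,
$$\partial^\nu w(x)=c_{N,s}\,\mathcal E\big(w,\ \chi(\cdot/\varepsilon)\,\partial_x^\nu|x-\cdot|^{2s-N}\big).$$
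The Cauchy–Schwarz inequality and scaling give
$$|\partial^\nu w(x)|\le C_\nu\,\varepsilon^{N/2-s}|x|^{2s-N-|\nu|}\,\mathcal E(w)^{1/2}.$$
In a smooth dyadic decomposition of $(1-\zeta)w$, the piece at $|x|\approx2^i$ thus has $\dot H^s$ norm at most $C(2^{-i}\varepsilon)^{N/2-s}\mathcal E(w)^{1/2}$. Summing over $i$, we obtain, uniformly in $u\in E$,
$$r(u,u)=(1+O(\varepsilon^{N-2s}))\,\varepsilon^{N-2s}\,\Gamma_\varepsilon(u,u).\tag{14}$$
Theorem 1(c) now gives the formula for $t_j$.

*Step 4: the dichotomy.* By Step 2, the map $\varepsilon\mapsto\chi u(\varepsilon\,\cdot)$ is analytic near $0$ with values in $\dot H^s$. So $\Gamma_\varepsilon$ is an analytic family of symmetric forms, nonnegative for both signs of $\varepsilon$.

By Rellich's theorem [K, Chapter II, §6], its eigenvalues can be labelled so that they are analytic. Each is therefore identically zero or equal to $c\varepsilon^{2k}(1+O(\varepsilon))$ with $c>0$. Their ordering is constant for small $\varepsilon>0$. This proves the dichotomy.

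Finally, elements of $Z(\mathbb R^N\setminus K)$ vanish almost everywhere on $K$. If $|K|>0$, then $\operatorname{Cap}(K,\cdot)$ is therefore positive definite on polynomials. By (13) and (14), Corollary 3 applies with $\sigma_k=\varepsilon^{N/2-s+k}$. ∎

## 6. Complete splitting in the plane

**Theorem 7.** *Let $N=2$, let $\Omega$ and $\omega$ be as in Section 4, and suppose that $\partial\Omega$ contains a $C^\infty$ arc. Consider the Dirichlet Laplacian or the Neumann Laplacian on $\Omega\setminus(x+\varepsilon\overline\omega)$. Let $\Lambda$ be an eigenvalue of $\Omega$ of multiplicity $m\ge2$.*

*For generic $x\in\Omega$, the eigenvalue $\Lambda$ splits into $m$ simple eigenvalues for all small $\varepsilon>0$. After relabelling, the shifts are $(\alpha_j+o(1))\rho_j$ with $\alpha_j\ne0$, where*
$$\rho_1=\begin{cases}1/|\log\varepsilon|&\text{(Dirichlet)},\\ \varepsilon^2&\text{(Neumann)},\end{cases}\qquad\rho_j=\varepsilon^{2\lfloor j/2\rfloor}\quad(2\le j\le m).$$
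*Shifts of the same order have different coefficients.*

In particular, for almost every $x$ and every $n$, the first $n$ eigenvalues are simple when $\varepsilon$ is small.

The restriction to the plane is necessary. In a ball in $\mathbb R^N$ with $N\ge3$, a spherical hole leaves an $O(N-1)$ symmetry. The second eigenvalue then keeps a branch of multiplicity at least $N-1$.

*Proof. Step 1: the limit form.* In the Neumann case the limit form is (9). In the Dirichlet case take $E^k=F_k(x)\ominus F_{k+1}(x)$ for $k\ge0$. Put $\sigma_0=|\log\varepsilon|^{-1/2}$ and $\sigma_k=\varepsilon^k$ for $k\geq1$, and again let $p_u=\sum_{k\ge1}[u^k]_k$. We claim that Corollary 3 applies with
$$a(u,u)=2\pi u(x)^2+\mathcal C(p_u),\tag{15}$$
where $\mathcal C$ is a quadratic form independent of $x$ and $\mathcal C(p)\ge\int_\omega|\nabla p|^2$. For regular simply connected sets this is in [ALM]. Here is a short proof in our generality.

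Take $x=0$, and use the notation of Section 5 with $s=1$ and $K=\overline\omega$, regarding $\dot H^1$ as a space of gradients. Step 1 of the proof of Theorem 6 remains valid, so (13) holds.

Let $Y=Z(\mathbb R^2\setminus K)$ and $Y_\varepsilon=Z(\varepsilon^{-1}\Omega\setminus K)$. Let $U$ and $U_\varepsilon$ be the projections onto their orthogonal complements. Then $U_\varepsilon\to U$ strongly. Logarithmic cutoffs at infinity show that $\chi\in Y$. For $v=D^{-1}u$, scale invariance and Taylor's formula give
$$r(v,v)=\|U_\varepsilon(\chi v(\varepsilon\,\cdot))\|^2,\qquad\chi v(\varepsilon\,\cdot)=\sigma_0^{-1}u(0)\chi+\chi p_u+o(1).$$
The number $\|U_\varepsilon\chi\|^2$ is the capacity of $\varepsilon K$ in $\Omega$. By comparison with concentric discs, it is asymptotic to $2\pi\sigma_0^2$.

The bounded vectors $\sigma_0^{-1}U_\varepsilon\chi$ lie in $Y$, while $U_\varepsilon(\chi p_u)\to U(\chi p_u)\perp Y$. So the cross term tends to zero, and (15) holds with $\mathcal C(p)=\|U(\chi p)\|^2$. The lower bound on $\mathcal C$ holds because elements of $Y$ have zero gradient in $\omega$. Finally, $\|Vv\|\to0$ by (13).

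By Lemma 4, it now suffices to find one point of $\Omega'$ where the coefficients are nonzero and distinct. We find it near the smooth arc.

*Step 2: a basis adapted to the boundary.* Eigenfunctions are smooth up to the arc. Let the *trace* of $u$ mean $\partial_\nu u$ on the arc in the Dirichlet case, and $u$ on the arc in the Neumann case.

If the Wronskian of the traces of a basis vanished identically, the traces would be linearly dependent on a subarc. A nonzero eigenfunction would then have zero Cauchy data there, contradicting unique continuation. So the Wronskian is nonzero at some point. Choose a complex coordinate $z$ with origin at this point and inner normal $\mathrm i$.

The Gram–Schmidt process gives an orthonormal basis $u_1,\dots,u_m$ in which the trace of $u_n$ vanishes at $0$ to order exactly $n-1$. The leading Taylor term of $u_n$ at $0$ is harmonic and satisfies the boundary condition on the real axis. It therefore equals $b_nh_n$, with $b_n\ne0$ and
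$$h_n=\operatorname{Im}z^n\ \ \text{(Dirichlet)},\qquad h_n=\operatorname{Re}z^{n-1}\ \ \text{(Neumann)}.$$
Put $\nu_n=\deg h_n$. As $d\to0^+$, the functions $v_n(z)=d^{-\nu_n}u_n(dz)$ converge to $b_nh_n$ in $C^\infty$ near $\mathrm i$.

*Step 3: generic vanishing orders.* Let
$$\ell_k(f)=(f,\partial_zf,\dots,\partial_z^kf)(\mathrm i)\in\mathbb R\times\mathbb C^k .$$
A real solution of a Helmholtz equation vanishes at $\mathrm i$ to order greater than $k$ exactly when $\ell_k(f)=0$, because its leading term is harmonic.

We claim that $\ell_k$ is bijective on $\operatorname{span}(h_1,\dots,h_{2k+1})$. An element of this span is $\operatorname{Im}f$ or $\operatorname{Re}f$ for a real polynomial $f$. If $\ell_k$ vanishes on it, then $(z^2+1)^k$ divides $f'$.

* In the Neumann case $\deg f\le2k$. So $f$ is constant, and hence zero.
* In the Dirichlet case $f(0)=0$ and $f'=c(z^2+1)^k$. Then $0=\operatorname{Im}f(\mathrm i)=c\int_0^1(1-t^2)^k\,dt$, so $f=0$.

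This proves the claim. For small $d$ and $x=\mathrm id$ it follows that
$$\dim F_{k+1}(x)=\max(0,m-2k-1)\qquad(k\ge0).\tag{16}$$
These are the smallest possible dimensions. Hence $\mathrm id\in\Omega'$, and (16) holds on all of $\Omega'$. This accounts for the orders $\rho_j$ in the statement.

Let $x\in\Omega'$. In the Neumann case with $m\ge3$, (16) shows that $E^1$ contains a function with $u(x)\ne0$ and $\nabla u(x)=0$. So case 2 of Theorem 5 applies. The Neumann case with $m=2$ has $E=E^1$ and is settled in Step 5.

*Step 4: separating each pair.* Let $k\ge1$ in the Dirichlet case and $k\ge2$ in the Neumann case. Suppose $2k+1\le m$; otherwise $\dim E^k\le1$ and there is nothing to separate.

For $x\in\Omega'$, (16) shows that $u\mapsto u(x)+p_u$ maps $E\ominus F_k(x)$ onto all harmonic polynomials of degree less than $k$. So $\pm a_k(u,u)$ is the minimum of $\mathcal C$, or of $\mathcal N$, over the harmonic polynomials $[u]_k+(\text{lower degree})$. Therefore
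$$a_k(u,u)=q_k(\partial_z^ku(x)),$$
where $q_k$ is a definite form on $\mathbb C=\mathbb R^2$ that does not depend on $x$. The moduli of the two eigenvalues of $a_k$ are thus comparable, uniformly in $x$, to the two largest eigenvalues $s_1\ge s_2$ of the form $|\partial_z^ku(x)|^2$ on $F_k(x)$.

Take $x=\mathrm id$, and write
$$u(dz)=\sum_n\xi_nv_n(z),\qquad\text{so that}\qquad\|u\|^2=\sum_n\xi_n^2d^{-2\nu_n}.$$

The condition $u\in F_k(x)$ consists of $2k-1$ equations. So it holds for some unit vector $\xi$ supported on $n\le2k$. For this $u$ we have $\|u\|\le d^{-\nu_{2k}}$, and the bijectivity of $\ell_k$ gives $d^k|\partial_z^ku(x)|\ge c>0$. Hence
$$s_1\ge c^2d^{2\nu_{2k}-2k}.$$

Now let $u\in F_k(x)$ satisfy $\|u\|=1$ and $\xi_{2k}=0$. Then $|\xi_n|\le d^{\nu_{2k}+1}$ for $n\ge2k$. The bijectivity of $\ell_{k-1}$ gives the same bound, up to a constant, for $n<2k$. By min–max,
$$s_2\le Cd^{2\nu_{2k}+2-2k}.$$

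Thus $s_2/s_1=O(d^2)$, and the two eigenvalues of $a_k$ differ for small $d$. By Lemma 4, applied to $2\operatorname{tr}(a_k^2)-(\operatorname{tr}a_k)^2$, they differ for generic $x$.

*Step 5: the first Neumann block.* The form $a_1$, extended by zero on $F_2(x)$, is
$$u\mapsto\Lambda|\omega|u(x)^2-\mathcal N\big(y\mapsto\nabla u(x)\cdot y\big).$$
As $x=\mathrm id\to0$, the Neumann condition shows that it tends to $\Lambda|\omega|u(0)^2-\mathcal N(y_1)(\partial_1u(0))^2$. By Step 2, the functionals $u(0)$ and $\partial_1u(0)$ are independent. So the limit has exactly one positive and one negative eigenvalue.

For small $d$, the form $a_1$ therefore has one positive and one negative eigenvalue bounded away from zero. If $m\ge3$, its third eigenvalue tends to zero, and it is nonzero by Step 3. Hence the $n=\min(m,3)$ eigenvalues $\alpha_i$ of $a_1$ are distinct and nonzero. Apply Lemma 4 to
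$$\det\big(\operatorname{tr}a_1^{\,i+j}\big)_{i,j=1}^n=\prod_i\alpha_i^2\prod_{i<j}(\alpha_i-\alpha_j)^2 .$$
The eigenvalues are then distinct and nonzero for generic $x$. Corollary 3 and Theorem 5 complete the proof. ∎
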